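\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Fermion Condensation and $\Theta$ Vacuum: A Proof of Dynamical Chiral Symmetry Breaking at Weak Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work proves that the topological structure of the $\Theta$ vacuum makes massless dynamical fermions condense in a four-dimensional non-Abelian gauge theory. The model is weakly coupled $SU(N)$ lattice gauge theory with one adjoint Majorana overlap fermion, on an infinite plane times a fixed twisted two-torus. The condensate is $\Sigma e^{i\Theta/N}$, where $\Sigma$ lies between $\exp[-(1\pm\delta)8\pi^2/Ng^2]$ and $\delta$ can be made arbitrarily small. The discrete chiral symmetry is spontaneously broken, and each of the $N$ resulting vacua has exponentially decaying correlations. A small fermion mass produces a first order transition with spontaneous CP violation at $\Theta=\pi$. No dilute gas approximation, supersymmetry, or large $N$ limit is used.
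\end{abstract}
\maketitle

Whether gauge dynamics alone makes massless fermions condense is the basic question of dynamical mass generation \cite{NJL}, and the axial anomaly ties it to the $\Theta$ vacuum \cite{Hooft76}. Roh \cite{Roh} proposed on heuristic grounds that the $\Theta$ term drives a spontaneous breaking of gauge and discrete symmetries, with a fermion condensate as order parameter. Proofs of chiral symmetry breaking are known at infinite gauge coupling \cite{SS} and in four-fermion models \cite{FG}, where topology plays no part. For adjoint fermions, a condensate of topological origin has been calculated semiclassically \cite{CG,DHKM,AP}, and the condensate has been measured in simulations \cite{Num}. The closest prediction is that of Tanizaki and \"Unsal \cite{TU}. They obtained $N$ vacua with condensates proportional to $e^{i(\Theta+2\pi k)/N}$ from a dilute gas of the self-dual vortices \cite{GM} on $\mathbb R^2\times T^2$ with 't~Hooft flux, and Hayashi and Tanizaki \cite{HT} have refined this semiclassical calculation. The closest rigorous work is that of Misumi \cite{Mis}, who constructs the vacuum, the mass gap, and a glueball state of the pure $SU(2)$ lattice theory in the same geometry. To my knowledge, the condensate itself has not been established. The difficulty is that it is smaller than every order of perturbation theory and comes from fields on which the massless fermion determinant vanishes. This paper proves the prediction of Ref.~\cite{TU} on the lattice, with its exponent, for every $N$ and every coprime twist.

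The theory lives on $\mathbb Z_M^2\times\mathbb Z_L^2$, and the $L\times L$ torus above $x\in\mathbb Z_M^2$ is called a fiber. Let $N\ge2$, let $p$ be coprime to $N$, and put $\omega=e^{2\pi i/N}$. The plaquette $U_\square$ is the product of four $SU(N)$ links and a twist factor $z_\square$. This factor is $\omega^p$ on one fixed $(34)$ plaquette of each fiber, $\omega^n$ on the $(12)$ plaquettes above one point $x$, and $1$ elsewhere. With $\beta=1/g^2$,
\begin{gather}
Z^{(n)}(m,\Theta)=\int dU\,d\lambda\;e^{-\beta S+i\Theta Q+\frac12\lambda^T{\cal C}D_m\lambda},\\
S=\sum_\square\|1-U_\square\|^2 .
\end{gather}
Color matrices carry the Hilbert--Schmidt norm, and the integral runs over admissible fields, $\|1-U_\square\|\le\epsilon$. The Grassmann field $\lambda$ is adjoint and periodic, and ${\cal C}$ is the charge conjugation matrix. The $SU(N)$ theory of interest is $Z^{(0)}$.

Let $T_\mu$ be the covariant shifts, and put $\nabla_\mu=T_\mu-1$, $\Delta_\mu=\nabla_\mu^\dagger\nabla_\mu$, and $S_\mu=(T_\mu-T_\mu^\dagger)/2$. The overlap operator \cite{Neu} is defined by
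\begin{gather}
K=\sum_\mu\gamma_\mu S_\mu,\quad W=\tfrac12\sum_\mu\Delta_\mu,\quad A=K+W-1,\nonumber\\
V=A|A|^{-1},\quad D=1+V,\quad D_m=D+m(1-\tfrac12D).
\end{gather}
If the adjoint plaquettes are within $\epsilon'$ of $1$ in operator norm, then $|A|^2=A^\dagger A\ge1-30\epsilon'$ \cite{HJL}. Thus $\frac12\le A^\dagger A\le49$ for $\epsilon\le1/120$. The topological charge is $Q=\nu/2N$, where $\nu=n_+-n_-$ and $n_\pm$ count the zero modes of $D$ with $\gamma_5=\pm1$. The order parameter is
\begin{equation}
{\cal O}=\frac1{2M^2L^2}\,\lambda^T{\cal C}(1+\gamma_5)(1-\tfrac12D)\lambda .
\end{equation}

The result is the following theorem. {\it Fix $0<\delta<1$. Take $\epsilon$ sufficiently small, then $L$ sufficiently large, and then $g$ sufficiently small. For $|\Theta|<\pi$,
\begin{equation}
\lim_{m\downarrow0}\lim_{M\to\infty}\langle{\cal O}\rangle=\Sigma\,e^{i\Theta/N},
\label{cond}
\end{equation}
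whereas the opposite order of limits gives zero. The number $\Sigma$ is independent of $\Theta$ and satisfies
\begin{equation}
e^{-(1+\delta)8\pi^2/Ng^2}\le\Sigma\le e^{-(1-\delta)8\pi^2/Ng^2}.
\label{size}
\end{equation}
There are $m_0,\kappa>0$, independent of $g$, such that for $0\le m\le m_0$ the vacuum energy density, measured from its value at $m=0$, is
\begin{gather}
{\cal E}(m,\Theta)=-\max_{k\in\mathbb Z_N}F(m,\Theta+2\pi k),\label{energy}\\
F(m,\Theta)=m\Sigma\cos(\Theta/N)+O(m^2),\label{F}
\end{gather}
with $F$ analytic. Each branch $k$ defines an infinite volume state whose connected correlations decay at least at the rate $\kappa$. At $m=0$ its condensate is $\Sigma e^{i(\Theta+2\pi k)/N}$. For sufficiently small $m>0$, the only transition in $\Theta$ is at $\pi$ modulo $2\pi$. It is of first order and breaks CP.}

The proof expresses $\Sigma$ as a ratio of two positive integrals and controls the limit $M\to\infty$ by a convergent expansion. An imaginary vacuum angle then gives the upper bound in (\ref{size}), and the insertion of one vortex gives the lower bound. Positive constants $c,C$ may change from line to line, but never depend on $M$ or $\beta$.

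The dependence on $m$ follows from the spectrum of the unitary operator $V$. One has $\gamma_5V\gamma_5=V^\dagger$ and, since adjoint links are real, $V^T={\cal C}V{\cal C}^{-1}$. The antiunitary map $\psi\mapsto{\cal C}^{-1}\psi^*$ has square $-1$ and preserves chirality and every eigenspace of $V$. Hence $n_\pm$ are even, and so is the multiplicity $d_\vartheta=d_{-\vartheta}$ of each eigenvalue $e^{i\vartheta}$. The fermion integral is
\begin{multline}
{\rm Pf}\,{\cal C}D_m=m^{(n_++n_-)/2}\,2^{d_0/2}\\
\times\prod_{0<\vartheta<\pi}\Big[2+2\cos\vartheta+\frac{m^2}2(1-\cos\vartheta)\Big]^{d_\vartheta/2}.
\label{pf}
\end{multline}
Indeed, both sides are polynomials in $m$ with square $\det D_m$, and the sign is fixed for all fields at once by $D_2=2$. A reflection of $x_1$ reverses $\nu$ and $n$ and preserves $S$ and (\ref{pf}). Therefore $Z=\sum_nZ^{(n)}$ is even and $2\pi N$ periodic in $\Theta$, and
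\begin{equation}
Z(m,\Theta)=Z_0+2mZ_1\cos(\Theta/N)+O(m^2).
\label{Z01}
\end{equation}
Here $Z_0$ is the integral of $e^{-\beta S}(\det D)^{1/2}$. The coefficient $Z_1$ is the integral of $e^{-\beta S}\det(D+\Pi)^{1/2}$ over fields with $(n_+,n_-)=(2,0)$, or equally $(0,2)$, where $\Pi$ projects on $\ker D$. This role of fractional charge is known from Refs.~\cite{CG,LS}. Since ${\rm Tr}\,\gamma_5(1-D/2)D_m^{-1}=\nu/m$, one also has
\begin{equation}
M^2L^2\langle{\cal O}\rangle=\Big(\partial_m-\frac{iN}m\partial_\Theta\Big)\log Z^{(0)},
\label{ward}
\end{equation}
and the same identity holds in the ensemble $Z$.

The topological charge has a local density which obeys a nearly sharp Bogomolny inequality. Geometric lattice charges go back to L\"uscher and were extended to twisted fields in Ref.~\cite{Lu}. The version needed here uses the projector description of almost flat bundles \cite{CGM}. On one hypercube, with vertices $v\in\{0,1\}^4$, remove $z_\square$ by multiplying links by center elements. Let $U_{vw}$ be the average of the transporters along all shortest paths from $v$ to $w$, and set
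\begin{equation}
\Gamma_{vw}=\sqrt{e_v}\,U_{vw}\sqrt{e_w},\quad e_v=\prod_\mu t_\mu^{v_\mu}(1-t_\mu)^{1-v_\mu}.
\end{equation}
Here $t_\mu=\sin^2\alpha(X_\mu)$ for $X\in[0,1]^4$, where $\alpha$ increases smoothly from $0$ to $\pi/2$ and is constant near both ends. In an axial gauge, the Hermitian matrix $\Gamma$ is within $C\epsilon$ of the rank $N$ projector $\sqrt{e_ve_w}$. Its spectral subspace near $1$, with the projected connection, is a bundle with curvature at most $C\epsilon$.

Near a face, $\Gamma$ depends only on the links of that face, and two ways of removing $z_\square$ there differ by a central gauge transformation. These bundles therefore glue to a smooth $SU(N)/\mathbb Z_N$ connection, with traceless curvature $G$. On an edge $vw$ the frame $(\cos\alpha,\sin\alpha\,U_{vw}^\dagger)$ is parallel, so the connection reproduces the links. Since $G$ is small, its $SU(N)$ holonomy around a plaquette is the lift $U_\square$ near $1$. Its 't~Hooft fluxes are thus $n$ and $p$.

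To first order, write $U_{vw}=1+ia_{vw}$. The subspace has the frame $\sqrt{e_v}(1+i\sum_wa_{vw}e_w)$, and the gauge potential is $\sum_{v,w}e_va_{vw}\,de_w$. Generate the shortest paths by ordering the four directions at random. In the $dt_\mu$ component, the step in a direction $\rho\ne\mu$ cancels under $v_\rho\leftrightarrow w_\rho$. The step in the direction $\mu$ gives the multilinear interpolation of the eight links parallel to $\mu$. In the coordinates $t$, the linearized $G_{\mu\rho}$ is consequently the bilinear interpolation of four parallel plaquettes.

The integral of ${\rm tr}\,G\wedge G/8\pi^2$ over the hypercube is analytic in the links. Its quadratic part is bounded using $|{\rm tr}\,G\wedge G|\le\sum_{\mu<\rho}\|G_{\mu\rho}\|^2d^4t$ and Jensen's inequality. Its remainder is cubic in the plaquettes, because these bound the links in the axial gauge. Let $q_x$ be the sum of these integrals over the hypercubes above $x$, and let $s_x$ be the sum of $\frac14\sum_\square\|1-U_\square\|^2$ over the same hypercubes. Then
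\begin{equation}
8\pi^2|q_x|\le(1+C\epsilon)s_x,\qquad\sum_xs_x=S,
\label{bog}
\end{equation}
where $C$ depends only on $N$.

To identify $\sum_xq_x$ with $Q$, an index theorem uniform in the volume is needed. Put $H=\gamma_5A$, so that $\nu=-\frac12{\rm Tr}\,{\rm sgn}\,H$. For a fixed smooth unitary connection on the unit torus, $\nu$ equals the continuum index on all sufficiently fine lattices \cite{Ind}. Pushing the bundle forward extends this statement to every torus with integer sides. It remains to show that halving the spacing preserves $\nu$ whenever the curvature in lattice units is below an absolute constant.

The symbol $H(k)$ defines a map $T^4\to S^4$ of degree $\pm1$, and $k\mapsto2k$ has degree $16$. As $K^0(T^4)$ has no torsion, $H(2k)$ and the direct sum of $16$ copies of $H(k)$ become homotopic through invertible Hermitian symbols after the same constant block is added to each. Fix such a homotopy consisting of trigonometric polynomials of bounded degree. Replace $e^{ik_\mu}$ by the shifts of the finer lattice and take the Hermitian part. The result stays invertible if the commutators of the shifts are small enough, as one sees by multiplying it by a polynomial approximation of the inverse symbol. The signatures at the two ends therefore agree.

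One end gives $16$ times the fine index. The other gives the sum of the indices on the $16$ coarse sublattices, and these are equal because a lattice can be translated continuously while $H$ stays invertible. Repeated halving proves the uniform index theorem. With a suitable orientation, the Atiyah--Singer theorem now gives $Q=\sum_xq_x$. The charge of a twisted bundle lies in $\pm np/N+\mathbb Z$ \cite{Tw}, and hence
\begin{equation}
Z^{(0)}(m,\Theta)=\frac1N\sum_{k\in\mathbb Z_N}Z(m,\Theta+2\pi k).
\label{branch}
\end{equation}

The integral $Z$ can be written as a two-dimensional spin system with a single nondegenerate minimum. Allow an arbitrary twist $z_x\in\mathbb Z_N$ on the $(12)$ plaquettes above each $x$, and sum over all $z_x$. Multiplying the $L^2$ links above an edge of the plane by a common center element shows that this changes $Z$ only by a constant factor. It also shows that the summed integrand depends on those links only through their class $h_{x,\mu}\in SU(N)^{L^2}/\mathbb Z_N$. At most one value of $z_x$ is admissible. By gauge invariance, the field $u_x$ in each fiber may be replaced by a Borel representative of its gauge orbit.

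The fiber action vanishes on exactly one orbit, that of the clock and shift matrices, and its stabilizer is $\mathbb Z_N$. The adjoint cohomology of this flat field vanishes in degree $0$ by irreducibility, in degree $2$ by duality, and in degree $1$ because the Euler characteristic is zero. The orbit is thus a nondegenerate minimum, and the representatives can be chosen smoothly near it. When two neighboring fibers are at this minimum, the plaquettes between them force $h_{x,\mu}=1$. This minimum is also nondegenerate, by the vanishing in degree $0$.

Identify the range of each of $u_x,h_{x,1},h_{x,2}$ with a Euclidean ball by a measure preserving Borel bijection which is a smooth chart near the minimum and sends it to $0$. Such a map is obtained from a volume preserving chart and, on its complement, the isomorphism theorem for atomless standard measure spaces. Denote the three coordinates together by $\phi_x$. If $\rho_x$ is the norm of the eight variables on the corners and edges of the square at $x$, nondegeneracy and compactness give
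\begin{equation}
c\rho_x^2\le s_x\le C\rho_x^2 .
\label{coer}
\end{equation}
These constants, and those of the following expansion, may depend on $L$, $\epsilon$, and $\delta$.

Two auxiliary parameters are useful. Write $\Theta=\theta-8\pi^2i\beta\sigma$, where $|{\rm Re}\,\theta|\le2\pi N$, $|{\rm Im}\,\theta|\le1$, and $\sigma$ is $0$ or $1-\delta/2$. For a fixed $\eta>0$, insert a source $j$ for large fields. The bosonic weight is then $\prod_xw_x$, with
\begin{equation}
w_x=e^{-\beta s_x+i\Theta q_x}\big(1+j\,{\bf 1}_{|\phi_x|>\eta}\big)
\end{equation}
if the hypercubes above $x$ are admissible, and $w_x=0$ otherwise or outside the coordinate balls. Choose $\epsilon$ so that $\sigma(1+C\epsilon)<1$ in (\ref{bog}). The quadratic part $\hat s_x$ of $s_x-8\pi^2\sigma q_x$ is then comparable with $\rho_x^2$. For $|j|\le e^{c_1\beta}$, with $c_1$ a small multiple of $\eta^2$, Eqs.~(\ref{bog}) and (\ref{coer}) give
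\begin{equation}
|w_x|\le2e^{-2c\beta\hat s_x},\qquad 0<c<\tfrac12 .
\label{stab}
\end{equation}
By Taylor's theorem, $w_xe^{\beta\hat s_x}\to1$ as $\beta\to\infty$, uniformly where $\beta\hat s_x$ is bounded.

Both fields are now turned into small perturbations of independent variables. Write $\sum_x\hat s_x=\frac12\phi\cdot{\cal H}\phi$. The operator ${\cal H}$ has finite range, and its spectrum lies in a fixed compact interval of $(0,\infty)$, which may be taken to contain $[\frac12,49]$. Since $u^{-1/2}$ is analytic there, some polynomial $P$ of degree $R$ is positive on the interval and satisfies
\begin{equation}
|Y(u)|\le\tau=Ce^{-R/C},\qquad Y(u)=1-uP(u)^2 .
\end{equation}
The substitution $\phi=\beta^{-1/2}P({\cal H})\xi$ has finite range and a constant Jacobian. It gives $\beta\sum_x\hat s_x=\frac12|\xi|^2-\frac12\xi\cdot Y({\cal H})\xi$.

The same polynomial localizes the overlap operator:
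\begin{equation}
V=AP(A^\dagger A)\sum_{l\ge0}4^{-l}\binom{2l}{l}Y(A^\dagger A)^l .
\label{paths}
\end{equation}
Decompose each operator in (\ref{paths}) into blocks between fibers. This writes $V$ as a sum over paths in the plane with $l+1$ steps of length at most $CR$, and each block depends only on fields within distance $CR$. To define the path terms for all $\phi$, give variables outside the coordinate balls their vacuum values. Replace a block of $AP$ by zero if its norm exceeds $2$, and a block of $Y$ by zero if its norm exceeds $2\tau$. This changes nothing on admissible fields, and each path term is continuous at $\phi=0$.

In the vacuum the shifts commute, and $D$ can vanish only where all $T_\mu=1$. The twist excludes this. The symbol of $D$ is therefore analytic and invertible at all real momenta in the plane, so the vacuum propagator $B=({\cal C}D|_{\phi=0})^{-1}$ decays exponentially. Let $\chi$ be a second Grassmann field, and let $\langle\cdot\rangle_0$ be the normalized Berezin integral with weight $e^{\lambda\cdot\chi}$, which factorizes over sites. With $J={\cal C}(D_m-D|_{\phi=0})$, Wick's rule gives, for any $\zeta>0$,
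\begin{equation}
\frac{{\rm Pf}\,{\cal C}D_m}{{\rm Pf}\,B^{-1}}
=\Big\langle e^{\frac12\zeta^2\chi^TB\chi+\frac12\zeta^{-2}\lambda^TJ\lambda}\Big\rangle_0 .
\label{wick}
\end{equation}
Norm the Grassmann algebra by the sum of the moduli of the coefficients. This norm is submultiplicative and bounds $\langle\cdot\rangle_0$. Since $D_m=1+m/2+(1-m/2)V$, the matrix $J$ consists of an on-site term proportional to $m$ and one difference for each path in (\ref{paths}).

Up to a factor independent of $m,\theta,j$, the integral $Z$ is now the average of a product $\prod_i(1+f_i)$ of even elements, under $\langle\cdot\rangle_0$ and the standard Gaussian measure of $\xi$. Assign to each $f_i$ a connected support containing its variables. Let $|i|$ be the number of sites in that support when it is lifted to $\mathbb Z^2$, and let $|\xi|_i$ be the norm of $\xi$ on it. There are five kinds of factors. Below, $o(1)$ refers to $\beta\to\infty$.

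(i) The factor $f_i=w_xe^{\beta\hat s_x}-1$ has $|i|\le CR^2$. By (\ref{stab}) and the limit following it, $|f_i|\le o(1)e^{(1-c)\beta\hat s_x}$.

(ii) The factor $f_i=\exp[\frac12\xi_x\cdot(Y({\cal H})\xi)_x]-1$ has $|i|\le CR^2$. By convexity of the exponential, $|f_i|\le\sqrt\tau\exp(\sqrt\tau|\xi|_i^2)$.

(iii) Write $B$ as the sum over periodic images of the propagator of the infinite plane. The factor joining $x$ to $x'$ is supported on a shortest path, and $\|f_i\|\le C\zeta^2e^{-|x-x'|/C}$.

(iv) A path term of $J$ has $|i|\le C(l+1)R^2$. For $l\ge l_0$, with $l_0$ large, $\|f_i\|\le C\zeta^{-2}(2\tau)^l$. At most $(l+1)(CR^2)^{l+2}$ supports with a given $l$ contain a given site.

(v) The path terms with $l<l_0$ and the on-site terms form finitely many types up to translation. They are bounded, and at $m=0$ they tend to zero as $\phi\to0$. Hence, for any fixed $\iota>0$, $\|f_i\|\le(C'|m|+o(1))e^{\iota|\xi|_i^2}$, where $C'$ depends on $R,\zeta,l_0$.

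For a finite set $I$ of factors, the exponentials in (i), (ii), and (v) multiply to $e^{\xi\cdot\Xi\xi/2}$. If $R$ is large and $\iota$ is small, then $0\le\Xi\le1-c/2$. Indeed, all forms in (i) together contribute at most $(1-c)(1+\tau)$, and those in (ii) at most $CR^2\sqrt\tau$. Also ${\rm Tr}\,\Xi\le C|I|$, because the rank of $\hat s_x$ does not depend on $R$. The Gaussian average of this exponential is $\det(1-\Xi)^{-1/2}\le e^{C|I|}$, with $C$ independent of $R$.

The average of $\|\prod_{i\in I}f_i\|$ is therefore at most $\prod_{i\in I}\varepsilon_i$, where $\varepsilon_i$ is $e^C$ times the prefactor listed above. Put $\kappa=R^{-2}$. Choose, in this order, $R$ large, $\zeta$ small, $l_0$ large, $\iota$ and $m_0$ small, and $\beta$ large. Since $\tau$ is exponentially small in $R$, this achieves
\begin{equation}
\sup_x\sum_{i\ni x}\varepsilon_ie^{3\kappa|i|}\le\kappa/2\qquad(|m|\le2m_0).
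\label{small}
\end{equation}

Expand the product and group the chosen factors into polymers $\gamma$, which are sets connected by overlapping supports. Put $|\gamma|=\sum_{i\in\gamma}|i|$. The average factorizes into polymer weights $w(\gamma)$. Summing over spanning trees, by induction on their depth, Eq.~(\ref{small}) gives $\sum_{\gamma\ni x}|w(\gamma)|e^{2\kappa|\gamma|}\le\kappa$.

Under this condition the Koteck\'y--Preiss theorem \cite{KP} states that the polymer partition function has no zero and that its logarithm is a sum over clusters. The clusters through a site have total absolute weight at most $\kappa$, even after each is multiplied by $e^{\kappa\,{\rm size}}$. Clusters of size less than $M$ do not wind around the torus and coincide with clusters of the plane. Thus
\begin{equation}
\log Z={\rm const}+M^2f(m,\theta,j)+O(M^2e^{-\kappa M}).
\label{exp}
\end{equation}
The constant is independent of $m,\theta,j$, the error is uniform in them, and $f$ is analytic with $|f|\le\kappa$.

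For $\sigma=j=0$, define $F(m,\Theta)=[f(m,\Theta,0)-f(0,\Theta,0)]/L^2$. Cauchy's estimate and (\ref{Z01}) give (\ref{F}), with a remainder that may be differentiated in $m$ and $\Theta$, and
\begin{equation}
\Sigma=\frac{2Z_1}{M^2L^2Z_0}+O(e^{-\kappa M}).
\label{ratio}
\end{equation}
A local gauge invariant observable $O$, bounded in the adjoint links and an even polynomial in $\lambda$, can be included as one more factor $1+tO$ with small $t$. Its expectation converges as $M\to\infty$. A connected correlation is a sum over clusters containing both observables, so it decays at the rate $\kappa$. This constructs the branch states from $Z(m,\Theta+2\pi k)$.

The upper bound on the condensate follows by taking $\sigma=1-\delta/2$ and $\theta=j=0$. Equations (\ref{Z01}) and (\ref{exp}) and Cauchy's estimate at $m=0$ give
\begin{equation}
2\cosh(8\pi^2\beta\sigma/N)\,Z_1/Z_0\le CM^2 .
\end{equation}
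With (\ref{ratio}), this proves the upper bound in (\ref{size}) for large $\beta$.

The lower bound requires a field with action close to $8\pi^2/N$, exactly two zero modes, and a gap above them which is uniform in $M$. Put $a=1/L$ and $\ell=M/L\ge N$. Regard the continuum torus as the product of two square elliptic curves, a base of area $\ell^2$ and a fiber of area $1$. The field will come from an elementary modification of a stable bundle, a standard construction on fibered surfaces \cite{Fr}.

Choose integers $r,d$ with $Nd+pr=1$ and $0<r<N$. On the fiber there are stable bundles $E_1$, of rank $N$ and degree $-p$, and $E_2$, of rank $r$ and degree $d$ \cite{At}. The Riemann--Roch theorem gives a nonzero map $E_1\to E_2$. Its image, of rank $r'\le r$, has slope greater than $-p/N$. If that slope were less than $d/r$, then $1/(Nr)\ge1/(Nr')+1/(rr')$, which is impossible. The map is therefore onto.

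Pull $E_1$ back to the four-torus, and let $E$ be the kernel of its map onto $E_2$ placed on one fiber. Then $E$ is a vector bundle with fiber degree $-p$, base degree $-r$, and ${\rm ch}_2=-d$. A subsheaf of rank $r'<N$ has base degree at most zero, since the pullback is trivial along the base. Its fiber slope is at most $-p/N-1/(Nr')$. Its total slope is thus at most
\begin{equation}
-\ell^2\Big(\frac pN+\frac1{Nr'}\Big)<-\frac{p\ell^2+r}N ,
\end{equation}
and the right side is the slope of $E$. Hence $E$ is stable.

By the Donaldson--Uhlenbeck--Yau theorem \cite{DUY}, a stable bundle on a compact K\"ahler surface has a unitary connection whose traceless curvature $G$ is anti-self-dual. Here its action is $8\pi^2(c_1^2/2N-{\rm ch}_2)=8\pi^2/N$. After a reflection if necessary, its flux through the fiber is $p$, and its mixed fluxes vanish.

The curvature is bounded uniformly in $\ell$. Otherwise, rescaling at its maxima and applying Uhlenbeck's compactness and removable singularity theorems \cite{Uh} would give a nonflat instanton on $S^4$ with action at most $8\pi^2/N<8\pi^2$. Elliptic regularity then bounds the covariant derivative of $G$ as well.

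Take the parallel transporters of this connection on a lattice of spacing $a$. The inequality $\|1-U_\square\|\le\int_\square\|G\|$ shows that all plaquettes are within $Ca^2\le\epsilon/2$ of $1$ for large $L$. Square it, apply the Cauchy--Schwarz inequality, and average over translations of the lattice. For some translation the resulting field $U_*$ has
\begin{equation}
S(U_*)\le8\pi^2/N,\qquad|\nu(U_*)|=2,
\label{trial}
\end{equation}
where the second statement follows from the uniform index theorem.

Additional zero modes of $U_*$ are excluded by a Poincar\'e inequality and a lattice version of the Weitzenb\"ock argument. In these two steps, constants depend only on $N$, and $M/L$ is large. By irreducibility and compactness there is $c_0>0$ with the following property. If the group commutator of $\Omega_3,\Omega_4\in SU(N)$ is within $c_0$ of $\omega^{\pm p}$, then $\sum_\mu\|\Omega_\mu X\Omega_\mu^\dagger-X\|^2\ge c_0\|X\|^2$ for all traceless $X$.

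Call a fiber good if its action is at most $c_0^2a^2$. The deviations of its plaquettes from $1$ then sum to at most $c_0$, so the property applies to its two Polyakov loops at every base point. Let $b(x)$ be the norm of a spinor $\psi$ on the fiber at $x$. Telescoping along the loops bounds $b(x)^2$, on a good fiber, by $CL^2$ times the gradient energy in that fiber.

By (\ref{trial}), at most $CL^2$ fibers are not good. Tile the base by rectangles with sides comparable to a large multiple of $L$, so that at least half the fibers in each rectangle are good. On each rectangle, the scalar Poincar\'e inequality bounds $\sum b^2$ by $CL^2\sum|\nabla b|^2+C\sum_{\rm good}b^2$. The differences of $b$ are bounded by the covariant differences of $\psi$. It follows that
\begin{equation}
W\ge ca^2 .
\label{poin}
\end{equation}

Now let $\psi$ be a unit spinor of the chirality annihilated by $\sum\gamma_\mu\gamma_\rho G_{\mu\rho}$, and suppose that $\|D\psi\|\le a^2$. Put $X=|A|-1$, so that $X\ge-Ca^2$. The commutators of $A^\dagger A$ with $\gamma_5$ and $\nabla_\mu$ are $O(a^2)$. The same holds for $X$, by
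\begin{equation}
|A|^{-1}=\frac2\pi\int_0^\infty(A^\dagger A+u^2)^{-1}du .
\label{res}
\end{equation}
Since $A^\dagger D=-K+W+X$, separating the two chiralities gives
\begin{equation}
K\psi=O(a^2),\qquad(W+X)\psi=O(a^2).
\end{equation}
The second relation implies $\langle\psi,W\psi\rangle=O(a^2)$, so $\nabla_\mu\psi$ and $W\psi$ are $O(a)$. Taking its scalar product with $W\psi$ gives
\begin{equation}
\|W\psi\|^2=-\tfrac12\sum_\mu\langle\nabla_\mu\psi,X\nabla_\mu\psi\rangle+O(a^3)\le Ca^3 .
\end{equation}
Moreover, $\langle\Delta_\mu\psi,\Delta_\rho\psi\rangle=\|\nabla_\rho\nabla_\mu\psi\|^2+O(a^3)$. Hence $\sum_\mu\|\Delta_\mu\psi\|^2\le Ca^3$.

The bounds on $G$, on its derivative, and on $\nabla_\mu\psi$ give $[S_\mu,S_\rho]\psi=ia^2G_{\mu\rho}\psi+O(a^3)$. The curvature term in $K^2\psi$ vanishes by the choice of chirality, so $\sum_\mu\|S_\mu\psi\|^2=\|K\psi\|^2+O(a^3)\le Ca^3$. The identity $\Delta_\mu=S_\mu^\dagger S_\mu+\Delta_\mu^2/4$ now yields $\langle\psi,W\psi\rangle\le Ca^3$. For large $L$ this contradicts (\ref{poin}). Thus $\|D\psi\|>a^2\|\psi\|$ for every nonzero spinor of this chirality.

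Fix such an $L$, and let constants depend on it again. By (\ref{res}), $D$ is a Lipschitz function of $A$ on admissible fields, in both the operator norm and the trace norm. For fields uniformly close enough to $U_*$, the index is unchanged and the last bound holds with $a^2/2$. Each eigenvalue of $D^\dagger D$ strictly between $0$ and $4$ occurs in both chiralities, because $\gamma_5$ exchanges $e^{i\vartheta}$ and $e^{-i\vartheta}$. All these fields therefore satisfy
\begin{equation}
\dim\ker D=|\nu|=2,\qquad\|(D+\Pi)^{-1}\|\le2L^2 .
\label{gap}
\end{equation}

The vortex can be cut off at a distance independent of $M$. By (\ref{coer}) and (\ref{trial}), the coordinates of $U_*$ obey $\sum_x|\phi_x|^2\le C$. For a small $\eta_0$, the set $\Lambda_0$ where $|\phi_x|>\eta_0$ has at most $C/\eta_0^2$ points. Among the first $r_0$ shells around $\Lambda_0$ in the maximum norm, one has $\sum|\phi_x|^2\le C/r_0$. Set $\phi=0$ beyond this shell.

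This changes each link by at most $C\eta_0$ and raises the action by at most $C/r_0$. Take $\eta_0$ small and $r_0$ large. The new field $U_v$ has plaquettes within $\epsilon/2$ of $1$ and action at most $(1+\delta/4)8\pi^2/N$, and (\ref{gap}) holds in a uniform neighborhood of it. It equals the vacuum outside a set $\Lambda$ whose cardinality is bounded independently of $M$.

Choose $M=\lceil\beta^2\rceil$, and fix a small $\eta$. At $m=\Theta=0$ the measure is nonnegative, and $\partial_j\log Z|_{j=0}$ is the expected number of sites with $|\phi_x|>\eta$. By (\ref{exp}) and Cauchy's estimate on the disk $|j|\le e^{c_1\beta}$, this number is at most $CM^2e^{-c_1\beta}<\frac12$. At least half of $Z_0$ thus comes from fields with all $|\phi_x|\le\eta$.

For such a field outside $\Lambda$, let $D^0$ be the Dirac operator obtained by putting $\phi=0$ on $\Lambda$. Its inverse is bounded when $\eta$ is small. Let $S_{\rm out}$ be the sum of $s_x$ over squares with no corner in $\Lambda$, and define
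\begin{equation}
{\cal I}=\int_{|\phi_x|\le\eta}\prod_{x\notin\Lambda}d\phi_x\;e^{-\beta S_{\rm out}}(\det D^0)^{1/2}.
\end{equation}
Every admissible change of the variables on $\Lambda$ changes $D$ by a bounded amount in trace norm. The inequality $|\det(1+T)|\le e^{\|T\|_1}$ therefore gives $\det D\le C\det D^0$, and so $Z_0\le C{\cal I}$.

In $Z_1$, fix the gauge only outside $\Lambda$. Restrict the outer variables as in ${\cal I}$, and restrict the links belonging to $\Lambda$ to lie within $\eta$ of those of $U_v$. The Haar measure of the latter set is bounded below independently of $M$ and $\beta$. For small $\eta$ these fields are admissible, satisfy (\ref{gap}), and have $S\le S_{\rm out}+(1+\delta/2)8\pi^2/N$. The determinant inequality, applied to $T=(D+\Pi)^{-1}(D^0-D-\Pi)$, gives $\det D^0\le C\det(D+\Pi)$. Consequently
\begin{equation}
Z_1\ge c\,e^{-(1+\delta/2)8\pi^2\beta/N}\,{\cal I}.
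\end{equation}
Insert both estimates in (\ref{ratio}). The volume factor is polynomial in $\beta$, and the error is $O(e^{-\kappa\beta^2})$. This proves the lower bound in (\ref{size}).

The structure of the $\Theta$ vacuum now follows from $\Sigma>0$. For real $\Theta$ and $0\le m\le m_0$, each term in (\ref{branch}) is real, has no zero, and is positive at $m=0$. All terms are therefore positive, and the largest gives (\ref{energy}). By evenness it suffices to consider $0\le\Theta\le\pi$.

For sufficiently small $m>0$, the leading term of (\ref{F}) places $k=0$ above every other branch by a uniform margin, except for $k=-1$ when $\Theta\ge\pi/2$. In that case use $F(m,\Theta-2\pi)=F(m,2\pi-\Theta)$ and
\begin{equation}
\partial_\Theta F=-\frac{m\Sigma}N\sin\frac\Theta N+O(m^2)<0
\end{equation}
on $[\pi/2,3\pi/2]$. Thus $k=0$ alone dominates for $|\Theta|<\pi$, and it crosses $k=-1$ at $\Theta=\pi$. There the CP odd density $i\langle Q\rangle/M^2L^2$ jumps between the nonzero values $\mp(m\Sigma/N)\sin(\pi/N)+O(m^2)$.

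Equation (\ref{ward}), applied to each branch, gives the condensates $\Sigma e^{i(\Theta+2\pi k)/N}$ at $m=0$, and the dominant branch gives (\ref{cond}). At finite $M$, the term linear in $m$ cancels in (\ref{branch}), so $\langle{\cal O}\rangle\to0$ as $m\to0$. This cancellation is the selection rule of the chiral $\mathbb Z_{2N}$ symmetry, and (\ref{cond}) is its spontaneous breaking to $\mathbb Z_2$. The theorem is proved.

In summary, the topology of the gauge field generates a condensate of exactly massless fermions, with the exponent of one fractional instanton. The mixed anomaly \cite{GKSW} already requires $N$ degenerate vacua, but it does not imply that the bilinear condenses or determine its size. The result confirms, in this model, the part of the proposal of Ref.~\cite{Roh} that concerns fermion condensation and discrete symmetries. It also corrects that proposal: the order parameter is gauge invariant, and $\Theta$ fixes only its phase, so the condensate persists at $\Theta=0$. The finite correlation length is supplied by the twist, while the condensate is dynamical. The theorem concerns adjoint fermions and an admissible action at fixed $L$. The semiclassical prefactor, the continuum limit, the decompactification of the fiber, and quarks in the fundamental representation lie outside its scope.

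\begin{thebibliography}{99}
\bibitem{NJL} Y. Nambu and G. Jona-Lasinio, Phys. Rev. {\bf 122}, 345 (1961).
\bibitem{Hooft76} G. 't Hooft, Phys. Rev. Lett. {\bf 37}, 8 (1976).
\bibitem{Roh} H.-S. Roh, {\it Matter Mass Generation and $\Theta$ Vacuum: Dynamical Spontaneous Symmetry Breaking}, arXiv preprint (February 2001).
\bibitem{SS} M. Salmhofer and E. Seiler, Commun. Math. Phys. {\bf 139}, 395 (1991); {\bf 146}, 637(E) (1992).
\bibitem{FG} S. Fabbri and L. Goller, arXiv:2606.13075.
\bibitem{CG} E. Cohen and C. G\'omez, Phys. Rev. Lett. {\bf 52}, 237 (1984).
\bibitem{DHKM} N. M. Davies, T. J. Hollowood, V. V. Khoze, and M. P. Mattis, Nucl. Phys. B {\bf 559}, 123 (1999).
\bibitem{AP} M. M. Anber and E. Poppitz, JHEP {\bf 01}, 118 (2023); arXiv:2408.16058.
\bibitem{Num} S.-W. Kim {\it et al.}, arXiv:1111.2180; C. Bonanno {\it et al.}, arXiv:2406.08995.
\bibitem{TU} Y. Tanizaki and M. \"Unsal, Prog. Theor. Exp. Phys. {\bf 2022}, 04A108; arXiv:2201.06166.
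\bibitem{GM} A. Gonz\'alez-Arroyo and A. Montero, Phys. Lett. B {\bf 442}, 273 (1998).
\bibitem{HT} Y. Hayashi and Y. Tanizaki, arXiv:2611.00639.
\bibitem{Mis} T. Misumi, arXiv:2612.00849.
\bibitem{Neu} H. Neuberger, Phys. Lett. B {\bf 417}, 141 (1998).
\bibitem{HJL} P. Hern\'andez, K. Jansen, and M. L\"uscher, Nucl. Phys. B {\bf 552}, 363 (1999).
\bibitem{LS} H. Leutwyler and A. Smilga, Phys. Rev. D {\bf 46}, 5607 (1992).
\bibitem{Lu} M. L\"uscher, Commun. Math. Phys. {\bf 85}, 39 (1982); M. Abe, O. Morikawa, S. Onoda, H. Suzuki, and Y. Tanizaki, JHEP {\bf 08}, 118 (2023).
\bibitem{CGM} A. Connes, M. Gromov, and H. Moscovici, C. R. Acad. Sci. Paris I {\bf 310}, 273 (1990).
\bibitem{Ind} D. H. Adams, Ann. Phys. {\bf 296}, 131 (2002); Y. Kubota, arXiv:2009.03570. The statement used is part (1) of Kubota's main theorem. That paper also identifies the Wilson symbol with the Bott class and evaluates it on almost commuting shifts.
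\bibitem{Tw} G. 't Hooft, Commun. Math. Phys. {\bf 81}, 267 (1981); P. van Baal, {\it ibid.} {\bf 85}, 529 (1982).
\bibitem{KP} R. Koteck\'y and D. Preiss, Commun. Math. Phys. {\bf 103}, 491 (1986).
\bibitem{Fr} R. Friedman, {\it Algebraic Surfaces and Holomorphic Vector Bundles} (Springer, New York, 1998).
\bibitem{At} M. F. Atiyah, Proc. London Math. Soc. {\bf 7}, 414 (1957).
\bibitem{DUY} S. K. Donaldson, Proc. London Math. Soc. {\bf 50}, 1 (1985); K. Uhlenbeck and S.-T. Yau, Commun. Pure Appl. Math. {\bf 39}, S257 (1986).
\bibitem{Uh} K. Uhlenbeck, Commun. Math. Phys. {\bf 83}, 11 (1982); {\bf 83}, 31 (1982).
\bibitem{GKSW} D. Gaiotto, A. Kapustin, N. Seiberg, and B. Willett, JHEP {\bf 02}, 172 (2015).
\end{thebibliography}

\end{document}
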